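\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title[Inverse problems for the Monge--Amp\`ere equation]{Inverse Problems for the Monge--Amp\`ere Equation: A Short Proof by Comparison of Solutions}
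\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Uhlmann and Zimmermann on the determination of the nonlinearity in
\[
\det D^2u=a(x,u,\nabla u)
\]
from Cauchy data near a uniformly convex solution.

The solution operator is differentiated only once. The linearized Dirichlet-to-Neumann map is read off from the boundary gradient, without any boundary compatibility condition. The integral identities of all higher orders come from one exact identity for the difference of two solutions.

For real-analytic cofactor conductivities, we replace the Lee--Uhlmann theorem by an integration by parts and Runge approximation. In the plane we use the Astala--Lassas--P\"aiv\"arinta theorem, as the original proof does.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Calder\'on's problem \cite{Cal} asks whether the boundary values and fluxes of the solutions of a linear elliptic equation determine its coefficients. For nonlinear equations, the usual strategy is to differentiate the measurements at a fixed solution. The first derivative gives a linear inverse problem, and the higher derivatives give integral identities for the nonlinearity.

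Uhlmann and Zimmermann \cite{UZ} carried out this strategy for the Monge--Amp\`ere equation
\begin{equation}
\label{eq:MA}
\det D^2u=a(x,u,\nabla u)\qquad\text{in }\Omega,
\end{equation}
where $a=a(x,z,p)$ is unknown. Their main theorem addresses the following question.

\medskip

\emph{Which derivatives of $a$ along a convex solution are fixed by the Cauchy data of the nearby solutions?}

\medskip

We reprove that theorem, under weaker hypotheses, by comparing the two unknown equations directly.

\subsection{Main results}

Let $n\ge2$, $m\in\N_0$ and $0<\alpha<1$. Let $\Omega\subset\R^n$ be a bounded connected open set with $C^{m+2,\alpha}$ boundary. We put $X=C^{m+2,\alpha}(\partial\Omega)$ and $Ju=(u,\nabla u)$, and we make the following assumptions for $j=1,2$.
\begin{enumerate}[(H1)]
\item The functions $a_j$, $\partial_za_j$ and $\nabla_pa_j$ are $\alpha$-H\"older continuous on bounded subsets of $\Ob\times\R\times\R^n$.
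\item The background $\Phi_j\in C^{2,\alpha}(\Ob)$ solves \eqref{eq:MA} with $a=a_j$, and $D^2\Phi_j$ is positive definite on $\Ob$. Both backgrounds have the boundary value $\phi\in X$.
\item The linearized operator
\[
L_jv=\cC_j:D^2v-b_j\cdot\nabla v-q_jv,
\]
with coefficients
\[
\cC_j=\cof D^2\Phi_j,\qquad b_j=\nabla_pa_j(x,J\Phi_j),\qquad q_j=\partial_za_j(x,J\Phi_j),
\]
is a bijection from $C_0^{2,\alpha}(\Ob)$ onto $C^{0,\alpha}(\Ob)$.
\end{enumerate}
Condition (H3) holds whenever $q_j\ge0$; see \cite[Theorem~6.14]{GT}.

By Proposition~\ref{prop:wp}, each $\eta\in X$ close to $\phi$ is the boundary value of exactly one solution $u_{j,\eta}$ close to $\Phi_j$. For a small $\delta>0$, the \emph{local Cauchy data set} is
\[
\mathscr C_j=\bigl\{(\eta,\partial_\nu u_{j,\eta}|_{\partial\Omega})\,;\ \eta\in X,\ \|\eta-\phi\|_X<\delta\bigr\}.
\]
Let $v_{j,h}$ solve $L_jv=0$ with boundary value $h$. The \emph{Dirichlet-to-Neumann (DN) map} of $L_j$ is
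\[
\Lambda_jh=\cC_j\nu\cdot\nabla v_{j,h}|_{\partial\Omega}.
\]
It extends to a bounded operator $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ by \eqref{eq:DN} below.

\begin{definition}[Product density]
\label{def:density}
The operator $L_j$ has the \emph{product-density property of order $k$} if the following holds. A continuous field $A$ of symmetric $k$-linear forms on $\R\times\R^n$ must vanish if
\begin{equation}
\label{eq:product}
\int_\Omega A(x)[Jv_1,\dots,Jv_k]\,w\,dx=0
\end{equation}
for all solutions of $L_jv_\ell=0$ with boundary values in $X$ and all weak solutions $w\in H^1(\Omega)$ of $L_j^*w=0$.
\end{definition}

\begin{theorem}
\label{thm:main}
Assume \textup{(H1)--(H3)} and $\mathscr C_1=\mathscr C_2$.
\begin{enumerate}[(i)]
\item\label{main:1} One has $\Lambda_1=\Lambda_2$. In particular, if the two triples $(\cC_j,b_j,q_j)$ lie in a class on which the DN map is injective, then $\Phi_1=\Phi_2$, and the first derivatives of $a_1$ and $a_2$ in $(z,p)$ agree along the background jet.
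\item\label{main:2} Let $b_j=0$ and $q_j=0$ for $j=1,2$. Then $\cC_1=\cC_2$ and $\Phi_1=\Phi_2$ in each of the following cases:
\begin{enumerate}[(a)]
\item $n=2$ and $\Omega$ is simply connected;
\item $\partial\Omega$ is real analytic, and $\cC_1,\cC_2$ extend real analytically to a neighborhood of $\Ob$.
\end{enumerate}
\item\label{main:3} Let $\Phi_1=\Phi_2=\Phi$ and $L_1=L_2$. Suppose that $a_1,a_2$ have continuous derivatives in $(z,p)$ up to order $r\ge2$, and that $L_1$ has the product-density property of the orders $2,\dots,r$. Then
\[
d^k_{(z,p)}a_1(x,J\Phi)=d^k_{(z,p)}a_2(x,J\Phi)\quad\text{in }\Omega,\qquad 0\le k\le r.
\]
If these hypotheses hold for every $r$ and the functions $a_j(x,\cdot)$ are real analytic on $\R\times\R^n$, then $a_1=a_2$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{UZ}. There one assumes $a_j\in C^{2m+1,\alpha}$ and $\Phi_j\in C^{m+2,\alpha}$, and takes $r=m+1$. One also assumes that $\partial_\nu\Phi_1=\partial_\nu\Phi_2$ and $a_1(x,J\Phi_1)=a_2(x,J\Phi_2)$ on $\partial\Omega$, and in case (b) one imposes the hypotheses of \cite{LU}. Definition~\ref{def:density} is the hypothesis of \cite[Theorem~7.11]{UZ}, with the class of solutions used in \cite[Corollary~6.2]{UZ}.

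The proof has three ingredients.

First, the vector $(\cof D^2u)\nu$ depends only on the boundary values of $\nabla u$. This gives \ref{main:1} at once. It replaces the reconstruction of the full boundary Hessian in \cite[Section~5]{UZ}, and with it the compatibility conditions.

Second, the difference of two solutions with the same Cauchy data solves a linear equation with source $a_1-a_2$. Testing with an adjoint solution gives an exact identity, and Taylor's formula for $a_1-a_2$ then gives \ref{main:3}. Higher derivatives of the solution operator and the Fa\`a di Bruno expansions of \cite[Sections~2, 3 and~6]{UZ} are not needed.

Third, the difference of the Dirichlet energies of $\cC_1$ and $\cC_2$ is an integral against the \emph{scalar} weight $\Phi_1-\Phi_2$. In the analytic case this weight has a sign near some boundary point, which gives \ref{main:2}(b) with no diffeomorphism gauge and no symbol calculus.

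Besides textbook results, we use two theorems, both stated in Section~\ref{sec:uniq}. One is the Lax--Malgrange form of Runge's theorem. The other is the planar theorem of \cite{ALP}. It enters only in case (a), where \cite[Theorem~1.1]{UZ} invokes it as well, and we do not reprove it.

\subsection{Relation to earlier work}

The closest work is \cite{UZ}, and we know of no other proof of its main theorem. We take from it the setting, the use of the Piola identity, and the observation that divergence-free conductivities admit no nontrivial diffeomorphism gauge. Proposition~\ref{prop:gauge} is an energy version of that observation. Liimatainen and Lin \cite{LL} remove the gauge in a related way for the planar source problem.

Linearization of nonlinear measurements goes back to Isakov \cite{Is}, and its higher-order form was developed in \cite{KLU,FO,LLLS}. Averaging the linearization between two solutions is the standard device behind comparison principles \cite[Chapter~17]{GT}. Pairs of solutions with equal Cauchy data are also central to the work of Johansson, Nurminen and Salo \cite{JNS} on semilinear equations. The property of $(\cof D^2u)\nu$ mentioned above is a form of Nanson's formula from elasticity.

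Our treatment of the analytic case follows the pattern of Kohn and Vogelius \cite{KV1,KV2} for scalar conductivities. It uses the combination of monotonicity and localized potentials found in \cite{Ge,HU}. Integration by parts with divergence-free Hessian tensors is classical; see \cite{Re}. To our knowledge, the resulting identity \eqref{eq:energy} has not been applied to the DN map before.

For $a=f(x)$, the source can also be recovered from large boundary data \cite{CG,UZ2}. Those results use different measurements and do not treat an unknown $a(x,z,p)$. The smooth anisotropic Calder\'on problem in dimensions $n\ge3$ was recently solved in \cite{OAI}; see also \cite{CFKU}. Our proof does not depend on these works.

\subsection{Structure of the article}

Section~\ref{sec:wp} constructs the nearby solutions. Section~\ref{sec:reduction} proves the equality of the DN maps, and Section~\ref{sec:higher} derives the higher-order identities. Section~\ref{sec:uniq} treats pure conductivities and completes the proof of Theorem~\ref{thm:main}.

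\medskip

\noindent\textbf{Notation.} All functions are real valued, and $\nu$ is the outer unit normal. The subscript $0$ on a function space indicates zero boundary values. A function has \emph{zero Cauchy data} if it vanishes on $\partial\Omega$ together with its gradient. We abbreviate $d_{(z,p)}^k$ to $d^k$.

For matrices we write $Y:Z=\tr(YZ^T)$ and $|Y|^2=Y:Y$. The first two derivatives of the determinant are $\det'$ and $\det''$, so that $\det'(H)[Y]=\cof H:Y$. A positive definite matrix is recovered from its cofactor matrix by
\begin{equation}
\label{eq:cofinv}
H=(\det\cof H)^{1/(n-1)}(\cof H)^{-1}.
\end{equation}

\section{Local well-posedness near the background solutions}
\label{sec:wp}

\begin{definition}[Linearization at an arbitrary function]
For $u\in C^2(\Ob)$ we set
\begin{align*}
N_j(u)&=\det D^2u-a_j(x,Ju),\\
L_j[u]v&=\cof D^2u:D^2v-da_j(x,Ju)[Jv],\\
B_j[u](v,w)&=\int_\Omega\bigl((\cof D^2u)\nabla v\cdot\nabla w+da_j(x,Ju)[Jv]\,w\bigr)\,dx.
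\end{align*}
Thus $L_j=L_j[\Phi_j]$, and we write $B_j=B_j[\Phi_j]$.
\end{definition}

We use two elementary formulas. The fundamental theorem of calculus gives
\begin{equation}
\label{eq:secant}
N_j(u+v)-N_j(u)=\int_0^1L_j[u+sv]v\,ds.
\end{equation}
Next, for $u,v\in C^2(\Ob)$, $w\in H^1(\Omega)$ and $\cC=\cof D^2u$, we have Green's formula
\begin{equation}
\label{eq:green}
\int_\Omega\bigl((\cC:D^2v)\,w+\cC\nabla v\cdot\nabla w\bigr)\,dx
=\int_{\partial\Omega}(\cC\nu\cdot\nabla v)\,w\,dS.
\end{equation}
For smooth $u$ this follows from the Piola identity $\Div\cC=0$ \cite[Section~8.1.4]{Ev}. The general case follows because both sides are continuous in $u\in C^2(\Ob)$.

By \eqref{eq:green}, the weak form of $L_j$ is $\langle L_jv,w\rangle=-B_j(v,w)$ for $w\in H_0^1(\Omega)$. The adjoint equation $L_j^*w=0$ means that $B_j(\zeta,w)=0$ for all $\zeta\in H_0^1(\Omega)$.

\begin{proposition}[Local well-posedness]
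\label{prop:wp}
Assume \textup{(H1)--(H3)} and fix $0<\beta<\alpha$. Then $L_j\colon H_0^1(\Omega)\to H^{-1}(\Omega)$ is invertible. Moreover, $\Phi_j$ has a neighborhood in $C^{2,\beta}(\Ob)$ that contains exactly one solution $u_{j,\eta}$ of
\[
N_j(u)=0,\qquad u|_{\partial\Omega}=\eta,
\]
for each $\eta$ close to $\phi$ in $C^{2,\beta}(\partial\Omega)$. For every $h\in X$,
\begin{equation}
\label{eq:expansion}
u_{j,\phi+th}=\Phi_j+t\,v_{j,h}+o(t)\quad\text{in }C^{2,\beta}(\Ob)\text{ as }t\to0.
\end{equation}
\end{proposition}

\begin{remark}
A solution that is close to $\Phi_j$ in $C^{m+2,\alpha}(\Ob)$ is also close in $C^{2,\beta}(\Ob)$, so it equals $u_{j,\eta}$. Hence $\mathscr C_j$ is the data set of \cite[Definition~3.1]{UZ}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
\textbf{Step 1: Linear problem.} Consider $L_j$ as a map $H_0^1\to H^{-1}$ and as a map $C_0^{2,\beta}\to C^{0,\beta}$. Its principal part is invertible in both settings, by the Lax--Milgram lemma and by \cite[Theorem~6.14]{GT}. The lower-order terms are compact, so both maps are Fredholm of index zero.

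By (H3), the range of the first map contains $C_c^\infty(\Omega)$, which is dense in $H^{-1}$. The first map is therefore onto, and hence bijective. The second map is then injective, and hence bijective.

\medskip

\textbf{Step 2: Nonlinear problem.} The coefficients of $L_j[u]$, as elements of $C^{0,\beta}$, depend continuously on $u\in C^{2,\beta}$. For the cofactor matrix this holds because it is a polynomial in $D^2u$. The map $u\mapsto da_j(x,Ju)$ is locally bounded into $C^{0,\alpha}$ and continuous into $C^0$ by (H1), so it is continuous into $C^{0,\beta}$ by interpolation.

It now follows from \eqref{eq:secant} that
\[
C^{2,\beta}(\Ob)\ni u\mapsto\bigl(N_j(u),u|_{\partial\Omega}\bigr)\in C^{0,\beta}(\Ob)\times C^{2,\beta}(\partial\Omega)
\]
is of class $C^1$. Its derivative at $\Phi_j$ is $v\mapsto(L_jv,v|_{\partial\Omega})$, which is invertible by Step~1. The inverse function theorem gives $u_{j,\eta}$ and \eqref{eq:expansion}.
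\end{proof}

\section{Reduction principle for the nonlinear Cauchy data}
\label{sec:reduction}

By Proposition~\ref{prop:wp}, the weak solution $v_{j,h}\in H^1(\Omega)$ exists for every $h\in H^{1/2}(\partial\Omega)$ and depends boundedly on $h$. The formula
\begin{equation}
\label{eq:DN}
\langle\Lambda_jh,w|_{\partial\Omega}\rangle=B_j(v_{j,h},w),\qquad w\in H^1(\Omega),
\end{equation}
thus defines a bounded operator $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$. By \eqref{eq:green}, it agrees on $X$ with the DN map of the introduction.

\begin{theorem}[Reduction principle]
\label{thm:reduction}
Assume \textup{(H1)--(H3)} and $\mathscr C_1=\mathscr C_2$. Then $\psi=\Phi_1-\Phi_2$ has zero Cauchy data,
\begin{equation}
\label{eq:boundary}
D^2\psi=(\partial_\nu^2\psi)\,\nu\otimes\nu\quad\text{and}\quad\cC_1\nu=\cC_2\nu\qquad\text{on }\partial\Omega,
\end{equation}
and $\Lambda_1=\Lambda_2$.
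\end{theorem}

\begin{proof}
Let $h\in X$. For small $t$, the function $u_{1,\phi+th}-u_{2,\phi+th}$ has zero Cauchy data. By \eqref{eq:expansion}, so do $\psi$ and $v_{1,h}-v_{2,h}$.

Differentiating $\nabla\psi=0$ along $\partial\Omega$ shows that the symmetric matrix $D^2\psi$ annihilates tangent vectors. This is the first identity in \eqref{eq:boundary}.

At a boundary point, choose orthonormal coordinates with $\nu=e_n$. Then $D^2\Phi_1$ and $D^2\Phi_2$ differ only in the entry $(n,n)$. The last column of a cofactor matrix consists of minors that omit this entry, so $\cC_1\nu=\cC_2\nu$. Consequently,
\[
\Lambda_1h=\cC_1\nu\cdot\nabla v_{1,h}=\cC_2\nu\cdot\nabla v_{2,h}=\Lambda_2h.
\]
Since $X$ is dense in $H^{1/2}(\partial\Omega)$, we obtain $\Lambda_1=\Lambda_2$.
\end{proof}

\begin{remark}[Alessandrini identity]
If $L_2^*w=0$, then \eqref{eq:DN} and $v_{1,h}-v_{2,h}\in H_0^1(\Omega)$ give
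\[
B_1(v_{1,h},w)=B_2(v_{2,h},w)=B_2(v_{1,h},w).
\]
This is the integral identity of \cite[Theorem~5.1]{UZ}.
\end{remark}

\section{Higher-order integral identities for a common background}
\label{sec:higher}

\begin{proposition}[Identity of order $k$]
\label{prop:higher}
Assume \textup{(H1)--(H3)}, $\mathscr C_1=\mathscr C_2$ and $\Phi_1=\Phi_2=\Phi$. Let $k\ge2$, and suppose that $g=a_1-a_2$ has continuous derivatives in $(z,p)$ up to order $k$, with
\[
d^\ell g(x,J\Phi)=0\qquad\text{for }0\le\ell<k.
\]
Then $L_1=L_2$, and \eqref{eq:product} holds with $A=d^kg(x,J\Phi)$ for all solutions listed in Definition~\ref{def:density}.
\end{proposition}

\begin{proof}
The case $\ell=1$ of the hypothesis gives $L_1=L_2$ and $B_1=B_2$. Fix $h\in X$ and $w\in H^1(\Omega)$ with $L_2^*w=0$. For small $t$, put
\[
u_j^t=u_{j,\phi+th},\qquad\psi_t=u_1^t-u_2^t,\qquad B^t=\int_0^1B_2[u_2^t+s\psi_t]\,ds.
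\]

\textbf{Step 1: An exact identity.} The two equations give $N_2(u_1^t)-N_2(u_2^t)=g(x,Ju_1^t)$. Since $\psi_t$ has zero Cauchy data, \eqref{eq:secant} and \eqref{eq:green} yield
\[
\int_\Omega g(x,Ju_1^t)\,\widetilde w\,dx=-B^t(\psi_t,\widetilde w)\qquad\text{for all }\widetilde w\in H^1(\Omega).
\]

As $t\to0$, both $u_j^t$ tend to $\Phi$ in $C^2(\Ob)$, so $B^t\to B_2$ in the norm of bilinear forms on $H^1(\Omega)$. The operator $L_2^*\colon H_0^1\to H^{-1}$ is invertible by Proposition~\ref{prop:wp}, and invertibility is stable under small perturbations. Hence, for small $t$, there is $r_t\in H_0^1(\Omega)$ with
\[
B^t(\zeta,r_t)=(B_2-B^t)(\zeta,w)\qquad\text{for all }\zeta\in H_0^1(\Omega),
\]
and $r_t\to0$ in $H^1(\Omega)$. Then $B^t(\zeta,w+r_t)=B_2(\zeta,w)=0$ for all such $\zeta$. Taking $\zeta=\psi_t$, we find
\begin{equation}
\label{eq:exact}
\int_\Omega g(x,Ju_1^t)\,(w+r_t)\,dx=0.
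\end{equation}

\textbf{Step 2: The leading term.} Write $v=v_{1,h}$. By \eqref{eq:expansion} and Taylor's formula,
\[
g(x,Ju_1^t)=\frac{t^k}{k!}\,A[Jv,\dots,Jv]+o(t^k)\qquad\text{uniformly on }\Ob.
\]
Dividing \eqref{eq:exact} by $t^k$ and letting $t\to0$ gives \eqref{eq:product} with $v_1=\dots=v_k=v$. For fixed $w$, the left-hand side of \eqref{eq:product} is a symmetric $k$-linear form in the boundary values of $v_1,\dots,v_k$. It vanishes on the diagonal, so it vanishes identically by polarization.
\end{proof}

\section{Uniqueness results}
\label{sec:uniq}

Throughout this section we assume (H1)--(H3) and $\mathscr C_1=\mathscr C_2$. Thus Theorem~\ref{thm:reduction} applies, and we keep the notation $\psi=\Phi_1-\Phi_2$.

\subsection{Planar conductivities}

We quote the following result from \cite[Theorem~1]{ALP} and the discussion after it.

\begin{theorem}[Astala--Lassas--P\"aiv\"arinta]
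\label{thm:ALP}
Let $\Omega\subset\R^2$ be a bounded simply connected domain. Let $\sigma_1,\sigma_2$ be bounded, symmetric, uniformly positive definite conductivities with the same DN map. Then there is a quasiconformal homeomorphism $F\colon\Omega\to\Omega$ of class $H^1$, equal to the identity on $\partial\Omega$, such that
\begin{equation}
\label{eq:push}
DF\,\sigma_1\,DF^T=|\det DF|\,\sigma_2\circ F\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{theorem}

\begin{proposition}[Gauge rigidity]
\label{prop:gauge}
Let $F$ be a map as in Theorem~\ref{thm:ALP} or, in any dimension, a diffeomorphism of $\Ob$ that fixes $\partial\Omega$ pointwise. If \eqref{eq:push} holds with $\sigma_j=\cC_j$, then $F=\Id$ and $\cC_1=\cC_2$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:green} with $v=w=x_i$, summed over $i$, gives
\[
\int_\Omega\tr\cC_j\,dx=\int_{\partial\Omega}\cC_j\nu\cdot x\,dS.
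\]
By \eqref{eq:boundary}, this number does not depend on $j$.

Write $F=\Id+G$ with $G\in H_0^1(\Omega;\R^n)$. Take the trace of \eqref{eq:push}, integrate, and change variables; for quasiconformal maps see \cite[Chapter~3]{AIM}. We obtain
\[
\int_\Omega\tr\cC_2\,dx=\int_\Omega\tr\cC_1\,dx+\sum_{i=1}^n\int_\Omega\bigl(2\,\cC_1e_i\cdot\nabla G^i+\cC_1\nabla G^i\cdot\nabla G^i\bigr)\,dx.
\]
The terms linear in $G$ integrate to zero, by \eqref{eq:green} with $v=x_i$ and $w=G^i$. Hence the quadratic terms vanish, and $G=0$.
\end{proof}

\subsection{Real-analytic conductivities}

We use the following approximation theorem \cite{Lax,Mal}; see \cite[Section~3.10]{Nar}.

\begin{theorem}[Lax--Malgrange]
\label{thm:runge}
Let $L$ be an elliptic operator with real-analytic coefficients on a connected open set $V\subset\R^n$. Let $W\subset V$ be open, and suppose that $V\setminus W$ has no compact connected component. Then every solution of $Lv=0$ in $W$ is a limit, in $C^\infty(W)$, of solutions in $V$.
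\end{theorem}

\begin{proposition}[Analytic uniqueness]
\label{prop:analytic}
Let $b_j=0$ and $q_j=0$ for $j=1,2$. If $\partial\Omega$ is real analytic and $\cC_1,\cC_2$ extend real analytically to a neighborhood of $\Ob$, then $\psi=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:cofinv}, the functions $\Phi_j$ are real analytic up to the boundary. Put
\[
H_s=D^2(\Phi_1-s\psi),\qquad Q_x(Y)=\int_0^1{\det}''(H_s(x))[Y,Y]\,ds
\]
for $0\le s\le1$ and symmetric matrices $Y$.

\medskip

\textbf{Step 1: Energy identity.} We claim that every $v\in C^\infty(\Ob)$ satisfies
\begin{equation}
\label{eq:energy}
\int_\Omega(\cC_2-\cC_1)\nabla v\cdot\nabla v\,dx=\int_\Omega\psi\,Q_x(D^2v)\,dx.
\end{equation}
The matrix field
\[
M=\int_0^1\partial_\eps\big|_{\eps=0}\cof(H_s+\eps D^2v)\,ds
\]
is symmetric, and it is divergence free by the Piola identity. Since $M:Z=\int_0^1\det''(H_s)[D^2v,Z]\,ds$ for every $Z$, we have
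\[
M:D^2\psi=(\cC_1-\cC_2):D^2v,\qquad M:D^2v=Q_x(D^2v).
\]
Subtract the formulas \eqref{eq:green} for $\Phi_1$ and $\Phi_2$, with $w=v$. The boundary terms cancel by \eqref{eq:boundary}, so the left-hand side of \eqref{eq:energy} equals $\int_\Omega v\,M:D^2\psi\,dx$. As $\psi$ has zero Cauchy data, two integrations by parts turn this into $\int_\Omega\psi\,M:D^2v\,dx$. This proves the claim.

If in addition $L_1v=0$, then $\Lambda_1=\Lambda_2$ and the Dirichlet principle give
\[
\int_\Omega\cC_1\nabla v\cdot\nabla v\,dx=\langle\Lambda_2(v|_{\partial\Omega}),v|_{\partial\Omega}\rangle\le\int_\Omega\cC_2\nabla v\cdot\nabla v\,dx.
\]
Therefore
\begin{equation}
\label{eq:sign}
\int_\Omega\psi\,Q_x(D^2v)\,dx\ge0\qquad\text{for all }v\in C^\infty(\Ob)\text{ with }L_1v=0.
\end{equation}

\medskip

\textbf{Step 2: The sign near a boundary point.} Suppose that $\psi\not\equiv0$. Take local analytic coordinates in which $\Omega=\{\rho>0\}$. Then $\psi=\rho^\ell\chi$, where $\chi$ is analytic and does not vanish identically on $\{\rho=0\}$. Choose $x_0\in\partial\Omega$ with $\chi(x_0)\ne0$. After exchanging the indices $1$ and $2$ if necessary, we have $\psi>0$ in $\Omega$ near $x_0$. In particular, $\partial_\nu^2\psi(x_0)\ge0$.

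We claim that $Q_{x_0}(Y)<0$ for every symmetric $Y\ne0$ with $\cC_1(x_0):Y=0$. A congruence $H\mapsto P^THP$ multiplies the determinant by a positive constant. Applying one to $H_s(x_0)$ and $Y$, and using \eqref{eq:boundary}, we may therefore assume that
\[
H_s(x_0)=I-s\mu\,e_n\otimes e_n,\qquad\mu\ge0,\qquad\tr Y=0.
\]
Here $\mu<1$, because $D^2\Phi_2$ is positive definite. If $Y'$ is $Y$ without its last row and column, then
\[
\det(H_s(x_0)+\eps Y)=\det(I+\eps Y)-s\mu\det(I+\eps Y').
\]
Since $\det''(I)[Z,Z]=(\tr Z)^2-|Z|^2$ for symmetric $Z$, it follows that
\[
{\det}''(H_s(x_0))[Y,Y]=-|Y|^2-s\mu\bigl((\tr Y')^2-|Y'|^2\bigr)\le-(1-\mu)|Y|^2,
\]
which proves the claim.

By continuity and compactness, there are $c>0$ and an open ball $U$ centered at $x_0$ such that, for all $x\in U\cap\Omega$,
\[
\psi(x)>0,\qquad Q_x(Y)\le-c|Y|^2\quad\text{whenever }\cC_1(x):Y=0.
\]
Thus \eqref{eq:sign} gives a constant $C$ such that
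\begin{equation}
\label{eq:local}
\int_{\Omega\cap U}\psi\,|D^2v|^2\,dx\le C\int_{\Omega\setminus U}|D^2v|^2\,dx
\end{equation}
for all $v\in C^\infty(\Ob)$ with $L_1v=0$.

\medskip

\textbf{Step 3: Runge approximation.} Let $\Omega'\supset\Ob$ be a connected open set on which $\cC_1$ is analytic and positive definite. Choose an open ball $U_1\Subset U\cap\Omega'$ centered at $x_0$, an open ball $U_2\Subset U_1\cap\Omega$, and a point $y\in U_1\setminus\Ob$. Set
\[
V=\Omega'\setminus\{y\},\qquad W=(\Omega'\setminus\overline{U_1})\cup U_2.
\]
The set $V\setminus W=\overline{U_1}\setminus(U_2\cup\{y\})$ is connected and not compact.

Let $v_*$ be zero on $\Omega'\setminus\overline{U_1}$. On $U_2$, let $v_*$ be a solution of $L_1v=0$ that is not affine, obtained by solving a Dirichlet problem in $U_2$. Theorem~\ref{thm:runge} provides solutions $v_i$ in $V\supset\Ob$ that converge to $v_*$ in $C^\infty(W)$.

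For $v=v_i$, the right-hand side of \eqref{eq:local} tends to zero, since $\Ob\setminus U$ is a compact subset of $\Omega'\setminus\overline{U_1}$. By Fatou's lemma, the lower limit of the left-hand side is at least $\int_{U_2}\psi\,|D^2v_*|^2\,dx>0$. This contradiction shows that $\psi=0$.
\end{proof}

\begin{remark}[Use of linear uniqueness theorems]
Under the hypotheses of \cite{LU}, one may instead apply Proposition~\ref{prop:gauge} to the diffeomorphism provided there, which is the route taken in \cite{UZ}. Proposition~\ref{prop:analytic} makes that theorem and its global geometric assumptions unnecessary.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note first that $\cC_1=\cC_2$ implies $\Phi_1=\Phi_2$. Indeed, \eqref{eq:cofinv} gives $D^2\psi=0$, and $\psi$ has zero Cauchy data.

\ref{main:1} Theorem~\ref{thm:reduction} gives $\Lambda_1=\Lambda_2$. If the DN map is injective on the class in question, the two triples agree. Then $\Phi_1=\Phi_2$, and the equalities $b_1=b_2$ and $q_1=q_2$ are the assertion on first derivatives.

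\ref{main:2} Here $\Lambda_j$ is the DN map of the conductivity $\cC_j$. Case (a) follows from Theorem~\ref{thm:ALP} and Proposition~\ref{prop:gauge}. Case (b) is Proposition~\ref{prop:analytic}.

\ref{main:3} The assertion holds for $k=0$ because $a_j(x,J\Phi)=\det D^2\Phi$, and for $k=1$ because $L_1=L_2$. If $2\le k\le r$ and it holds for all smaller orders, then Proposition~\ref{prop:higher} and the product-density property give it for $k$. If it holds for every order and $a_1(x,\cdot)-a_2(x,\cdot)$ is real analytic, then this function has a vanishing Taylor series at $J\Phi(x)$ and is identically zero.
\end{proof}

\subsection{The inverse source problem}

A H\"older continuous source $a_j=f_j(x)$ satisfies (H1), and (H3) is automatic because $b_j=0$ and $q_j=0$. We thus obtain \cite[Corollary~8.1]{UZ} without its assumption that $f_1=f_2$ on $\partial\Omega$.

\begin{corollary}[Source uniqueness]
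Let $a_j=f_j\in C^{0,\alpha}(\Ob)$, and assume \textup{(H2)} and $\mathscr C_1=\mathscr C_2$. In either case of Theorem~\ref{thm:main}\ref{main:2}, one has $f_1=f_2$ in $\Omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}\ref{main:2}, $f_1=\det D^2\Phi_1=\det D^2\Phi_2=f_2$.
\end{proof}

\begin{thebibliography}{CFKU26}

\bibitem[AIM09]{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin.
\emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}.
Princeton University Press, 2009.

\bibitem[ALP05]{ALP}
K.~Astala, M.~Lassas, and L.~P\"aiv\"arinta.
Calder\'on's inverse problem for anisotropic conductivity in the plane.
\emph{Comm. Partial Differential Equations}, 30:207--224, 2005.

\bibitem[Cal80]{Cal}
A.~P. Calder\'on.
On an inverse boundary value problem.
In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

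\bibitem[CFKU26]{CFKU}
C.~I. C\^arstea, A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann.
The anisotropic Calder\'on problem and its linearizations from local boundary measurements.
arXiv:2612.32591, 2026.

\bibitem[CG26]{CG}
C.~I. C\^arstea and T.~Ghosh.
An inverse source problem for the Monge--Amp\`ere equation from large boundary data.
arXiv:2606.07064, 2026.

\bibitem[Eva10]{Ev}
L.~C. Evans.
\emph{Partial Differential Equations}.
American Mathematical Society, second edition, 2010.

\bibitem[FO20]{FO}
A.~Feizmohammadi and L.~Oksanen.
An inverse problem for a semi-linear elliptic equation in Riemannian geometries.
\emph{J. Differential Equations}, 269:4683--4719, 2020.

\bibitem[Geb08]{Ge}
B.~Gebauer.
Localized potentials in electrical impedance tomography.
\emph{Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
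Springer, 2001.

\bibitem[HU17]{HU}
B.~Harrach and M.~Ullrich.
Local uniqueness for an inverse boundary value problem with partial data.
\emph{Proc. Amer. Math. Soc.}, 145:1087--1095, 2017.

\bibitem[Isa93]{Is}
V.~Isakov.
On uniqueness in inverse problems for semilinear parabolic equations.
\emph{Arch. Rational Mech. Anal.}, 124:1--12, 1993.

\bibitem[JNS23]{JNS}
D.~Johansson, J.~Nurminen, and M.~Salo.
Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$.
arXiv:2312.12196, 2023.

\bibitem[KLU18]{KLU}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann.
Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.
\emph{Invent. Math.}, 212:781--857, 2018.

\bibitem[KV84]{KV1}
R.~Kohn and M.~Vogelius.
Determining conductivity by boundary measurements.
\emph{Comm. Pure Appl. Math.}, 37:289--298, 1984.

\bibitem[KV85]{KV2}
R.~Kohn and M.~Vogelius.
Determining conductivity by boundary measurements II. Interior results.
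\emph{Comm. Pure Appl. Math.}, 38:643--667, 1985.

\bibitem[Lax56]{Lax}
P.~D. Lax.
A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations.
\emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem[LL25]{LL}
T.~Liimatainen and Y.-H. Lin.
An inverse problem for the Monge--Amp\`ere equation.
arXiv:2510.11572, 2025.

\bibitem[LLLS21]{LLLS}
M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo.
Inverse problems for elliptic equations with power type nonlinearities.
\emph{J. Math. Pures Appl.}, 145:44--82, 2021.

\bibitem[LU89]{LU}
J.~M. Lee and G.~Uhlmann.
Determining anisotropic real-analytic conductivities by boundary measurements.
\emph{Comm. Pure Appl. Math.}, 42:1097--1112, 1989.

\bibitem[Mal56]{Mal}
B.~Malgrange.
Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution.
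\emph{Ann. Inst. Fourier}, 6:271--355, 1956.

\bibitem[Nar68]{Nar}
R.~Narasimhan.
\emph{Analysis on Real and Complex Manifolds}.
North-Holland, 1968.

\bibitem[Ope26]{OAI}
OpenAI.
Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Rei73]{Re}
R.~C. Reilly.
On the Hessian of a function and the curvatures of its graph.
\emph{Michigan Math. J.}, 20:373--383, 1973.

\bibitem[UZ26a]{UZ}
G.~Uhlmann and P.~Zimmermann.
Inverse problems for the Monge--Amp\`ere equation: linearization and nonlinear recovery.
arXiv:2606.13939, 2026.

\bibitem[UZ26b]{UZ2}
G.~Uhlmann and P.~Zimmermann.
Recovery of rough sources in the inverse Monge--Amp\`ere problem.
arXiv:2610.17519, 2026.

\end{thebibliography}

\end{document}
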